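\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\def\bQ{{\mathbb Q}}\def\bZ{{\mathbb Z}}\def\bR{{\mathbb R}}\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}\def\bA{{\mathbb A}}
\def\oF{\overline{\mathbb F}_2}
\def\cD{{\mathscr D}}\def\cG{{\mathscr G}}\def\cO{{\mathscr O}}
\def\fp{{\mathfrak p}}\def\fq{{\mathfrak q}}\def\fP{{\mathfrak P}}
\def\GL{{\rm GL}}\def\PGL{{\rm PGL}}\def\SL{{\rm SL}}\def\SU{{\rm SU}}
\def\ni{\noindent}
\def\sect#1{\vskip6mm\begin{center}{\bf #1}\end{center}\vskip3mm}
\def\para#1{\vskip2mm\ni{\bf #1}}

\begin{document}
\title[Towers of arithmetic fake compact Lie groups]
{Towers of arithmetic fake compact Lie groups of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{1. Introduction}

Let $X$ be a symmetric space of noncompact type, $X_u$ its compact dual, and $\Pi$ a cocompact torsion-free lattice in the identity component of the isometry group of $X$. Invariant differential forms embed $H^*(X_u,\bC)$ in $H^*(X/\Pi,\bC)$. Following Prasad and Yeung [PY2], we call $X/\Pi$ an {\it arithmetic fake $X_u$} if $\Pi$ is arithmetic and this embedding is onto, and we call it {\it irreducible} if $\Pi$ is. Fake projective planes [PY1] are the best known examples. Fakes of ${\bf P}^4_{\bC}$, ${\bf Gr}_{2,5}$ and ${\bf P}^2_{\bC}\times{\bf P}^2_{\bC}$ were found in [PY2].

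Prasad and Yeung deduced from [BP] that the irreducible arithmetic fakes with $\chi(X_u)\ne0$ are finite in number. This is the starting point of their classification, and it holds because the Euler--Poincar\'e characteristic then prescribes the volume. When $\chi(X_u)=0$ the volume is not prescribed. The question of finiteness becomes the question whether a large volume forces cohomological automorphic forms to exist.

For hyperbolic $3$-space it does not. Calegari and Dunfield [CD] constructed an infinite tower of arithmetic fake $S^3$ with unbounded injectivity radius, assuming the generalized Riemann hypothesis and conjectures on Galois representations. Boston and Ellenberg [BE] removed both assumptions by an argument with pro-$p$ groups. That argument controls $H^1$, which is enough in dimension $3$. For an irreducible lattice of higher rank $H^1$ always vanishes, and the cohomology at stake lies in the middle degrees. We know of no earlier infinite family of irreducible fakes in higher rank. For $\SL_3(\bR)$, almost all principal congruence covers fail to be fakes; see [BeW], \S5.

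Our aim is to show that finiteness fails in higher rank as well. We work with complex groups, for which $X_u$ is a compact Lie group. We prove (Theorem 3) that {\it there is an infinite tower of irreducible arithmetic fake $\SU(2)\times\SU(2)$ whose injectivity radii tend to infinity}. We also prove (Theorem 4) that {\it if Dedekind zeta-functions satisfy the Riemann hypothesis, then there is such a tower of arithmetic fake $\SU(3)$}. The members of the second tower are closed $8$-manifolds whose fundamental groups have Kazhdan's property (T). The lattices come from division algebras over $\bQ(\sqrt{-3},\sqrt5)$ and $\bQ(\sqrt{-7})$, two of the fields that occur in [PY2].

We write ERH for the Riemann hypothesis for Dedekind zeta-functions. It is used only in 4.4, and Theorem 3 does not depend on it. Proofs of ERH have recently been announced, for example in [1] and [2]. We have not checked them, and so we keep ERH as a hypothesis. We were not able to prove Theorem 4 without it.

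The plan of the proof is that of [CD]. Each of the two fields has two primes $\fp$ and $\fq$ over $2$, and the level grows only at $\fp$. A non-invariant cohomology class gives a cusp form on $\GL_n$ which is Steinberg at $\fq$, and hence a $2$-adic Galois representation $r$. A recent theorem of A'Campo, Hevesi, Thorne and Whitmore [AHTW] implies that $r$ is triangular at $\fq$. It is essential here that their theorem has no hypothesis on the reduction of $r$. In \S\S3--4 we show that the projective image of this reduction is a $2$-group. We use Tate's method [T] of comparing upper and lower bounds for a discriminant; see [Mo] and [\c{S}] for other extensions of it. In dimension $3$ the method requires a close estimate of wild ramification, which is Lemma 5. Finally, the decomposition group at $\fq$ is the whole Galois group of the maximal $2$-extension unramified outside $2$, a phenomenon studied by Wingberg [W]. So $r$ is globally triangular, whatever its ramification at $\fp$, and this contradicts cuspidality.

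\sect{2. Preliminaries}

\para{2.1.} The letter $\ell$ will denote one of the CM fields
$$\ell_1=\bQ(\sqrt{-7}),\qquad \ell_2=\bQ(\sqrt{-3},\sqrt5).$$
The field $\ell_d$ has degree $2d$, and the absolute value $D_\ell$ of its discriminant is $7$ or $225$. Put $\varpi=(1+\sqrt{-7})/2$ if $d=1$, and $\varpi=(\sqrt5+\sqrt{-3})/2$ if $d=2$. Then $\varpi\overline\varpi=2$. The ideals $\fp=(\varpi)$ and $\fq=(\overline\varpi)$ are distinct primes, and both completions are unramified of degree $d$ over $\bQ_2$. We write $q=2^d$. The Minkowski bound is less than $2$ for $\ell_1$ and less than $3$ for $\ell_2$, so both fields have class number $1$.

Let $\cG$ be the Galois group of the maximal extension of $\ell$ unramified outside $2$, let $\cG_\fq\subset\cG$ be a decomposition group at $\fq$, and let $\cG(2)$ be the maximal pro-$2$ quotient of $\cG$. The $2$-adic cyclotomic character $\varepsilon$ factors through $\cG(2)$. All homomorphisms of Galois groups are continuous.

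\begin{lemm}
{\rm (a)} The field $\ell$ has no nontrivial abelian extension of odd degree which is unramified outside $\fp$.

{\rm (b)} The group $\cG_\fq$ maps onto $\cG(2)$.
\end{lemm}

\begin{proof}
(a) Such an extension is tame, so it lies in the ray class field modulo $\fp$. The ray class group is trivial, since the class number is $1$ and the roots of unity of $\ell$ map onto $\bF_q^\times$.

(b) A proper closed subgroup of a pro-$2$ group lies in an open subgroup of index $2$. So we must show that $\fq$ splits in no quadratic extension of $\ell$ unramified outside $2$. Such an extension is $\ell(\sqrt u)$, with $u$ in the group $U$ of $\{\fp,\fq\}$-units, and $U/U^2$ has dimension $d+2$ over $\bF_2$. It suffices to find $d+2$ elements of $U$ which are independent modulo squares in $\ell_\fq^\times$. Note that $\varpi$ is a unit at $\fq$.

If $d=1$, the equation $\varpi^2-\varpi+2=0$ gives $\varpi\equiv3\pmod 8$ in $\ell_\fq=\bQ_2$. So $-1$, $2$, $\varpi$ are independent.

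If $d=2$, then $y=\varpi^2=(1+\sqrt{-15})/2$ lies in $\bZ_2^\times$, and $y^2-y+4=0$ gives $y\equiv5\pmod 8$. The nontrivial automorphism of $\ell_\fq/\bQ_2$ changes the signs of $\sqrt5$ and $\sqrt{-3}$. So $\varpi$ has norm $-y\equiv3\pmod8$, and $\tau=(1+\sqrt5)/2$ has norm $-1$. Suppose that $(-1)^i2^j\tau^k\varpi^l$ is a square in $\ell_\fq$. Its valuation shows that $j$ is even, and its norm shows that $k$ and $l$ are even. Then $i$ is even, because $\bQ_2(\sqrt{-1})$ is ramified over $\bQ_2$.
\end{proof}

\para{2.2.} Let $n$ be a prime. Let $\cD$ be the central division algebra of degree $n$ over $\ell$ with invariant $1/n$ at $\fp$, $-1/n$ at $\fq$, and $0$ elsewhere. Put $G=\PGL_1(\cD)$. Then $G_\infty=G(\ell\otimes\bR)$ is $\PGL_n(\bC)^d$. Let $K_\infty$ be a maximal compact subgroup and $X=G_\infty/K_\infty$, so that $X_u=\SU(n)^d$.

Fix a maximal order $\cO$ in $\cD$, and let $\fP$ be the maximal ideal of $\cO_\fp$. Let $K_0$ be the image of $\prod_v\cO_v^\times$ in the group $G(\bA_f)$ of finite ad\`eles. For $m\geqslant1$, let $K_m$ be the image of $(1+\fP^m)\times\prod_{v\ne\fp}\cO_v^\times$. Put
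$$\Pi_m=G(\ell)\cap K_m .$$
These are irreducible cocompact arithmetic lattices in $G_\infty$. They are normal in $\Pi_0$, and their intersection is trivial.

{\it For $m\geqslant2n$, the group $\Pi_m$ is torsion-free.} Indeed $\fP^{2n}=4\cO_\fp$. So conjugation by an element of $1+\fP^{2n}$ is an automorphism of the free $\bZ_2$-module $\cO_\fp$ which is trivial modulo $4$, and such an automorphism is trivial if its order is finite.

\para{2.3.} A cuspidal automorphic representation $\pi$ of $\GL_n(\bA_\ell)$ has {\it weight $0$} if $\pi_\infty$ has the infinitesimal character of the trivial representation. Its central character then has finite order. We will say that $\pi$ is {\it of type} (S) if it has weight $0$, is unramified at the finite places not over $2$, and $\pi_\fq$ is an unramified twist of the Steinberg representation. No condition is imposed on $\pi_\fp$.

\begin{prop}
Let $m\geqslant 2n$. If $X/\Pi_m$ is not an arithmetic fake $X_u$, then $\GL_n(\bA_\ell)$ has a cuspidal representation of type {\rm (S)}.
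\end{prop}

\begin{proof}
The manifold $X/\Pi_m$ is a component of $G(\ell)\backslash G(\bA_\ell)/K_\infty K_m$. By Matsushima's formula ([BW], Chapter VII), the cohomology of the latter space is
$$\bigoplus_{\pi'}H^*({\mathfrak g},K_\infty;\pi'_\infty)\otimes(\pi'_f)^{K_m},$$
where $\pi'$ runs over the automorphic representations of $G(\bA_\ell)$. The summands with $\pi'_\infty$ trivial are represented by invariant forms. So by hypothesis there is a nonzero summand with $\pi'_\infty$ nontrivial, and hence infinite dimensional.

View $\pi'$ as a representation of $(\cD\otimes\bA_\ell)^\times$ with trivial central character. By Wigner's lemma $\pi'_\infty$ has the infinitesimal character of the trivial representation. Moreover $\pi'$ is unramified outside $2$. As $\pi'_\fq$ is trivial on the normal subgroup $\cO_\fq^\times$, it equals $\chi\circ{\rm Nrd}$ for an unramified character $\chi$.

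The Jacquet--Langlands correspondence ([Ba], Theorem 5.1) gives a representation $\pi$ in the discrete spectrum of $\GL_n(\bA_\ell)$ with $\pi_v\cong\pi'_v$ for all $v\ne\fp,\fq$. As $n$ is prime, $\pi$ is cuspidal or one dimensional [MW]. Since $\pi_\infty$ is infinite dimensional, $\pi$ is cuspidal. Then $\pi_\fq$ is the square-integrable representation corresponding to $\chi\circ{\rm Nrd}$, which is the twist of the Steinberg representation by $\chi$.
\end{proof}

\para{2.4.} Fix an isomorphism $\overline\bQ_2\cong\bC$. We use geometric Frobenius elements, and we give $\varepsilon$ the Hodge--Tate weight $-1$. To a cuspidal $\pi$ of weight $0$ there is attached a semi-simple $n$-dimensional representation $r$ of ${\rm Gal}(\overline\ell/\ell)$ over a finite extension $E$ of $\bQ_2$ ([HLTT], [Sc]). We need the following two properties.

(i) If $v\nmid2$ and $\pi_v$ is unramified, then $r$ is unramified at $v$. The eigenvalues of $r({\rm Frob}_v)$ are the Satake parameters of $\pi_v$ multiplied by $q_v^{(n-1)/2}$, where $q_v$ is the norm of $v$ ([HLTT], [Sc], [V]).

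(ii) If $v\mid2$, then $r$ is de Rham at $v$, with Hodge--Tate weights $0,1,\dots,n-1$ for every embedding of $\ell_v$. Its Weil--Deligne representation at $v$ has the same semi-simplification as the Langlands parameter of $\pi_v\otimes|\det|^{(1-n)/2}$. This is the main theorem of [AHTW].

\begin{lemm}
If $\pi$ is of type {\rm (S)}, then $r$ factors through $\cG$. Its restriction to $\cG_\fq$ is triangular, with diagonal characters $\psi,\psi\varepsilon^{-1},\dots,\psi\varepsilon^{1-n}$ for some unramified character $\psi$.
\end{lemm}

\begin{proof}
The first assertion is (i). By (ii), inertia acts trivially in the Weil--Deligne representation at $\fq$, so $r|_{\cG_\fq}$ is semi-stable. Let $M$ be its filtered $(\varphi,N)$-module, with $E$ taken large enough. The linear operator $\varphi^d$ has the eigenvalues $\zeta,\zeta q,\dots,\zeta q^{n-1}$, where $\zeta$ is a root of unity.

Let $M_j$ be the sum of the eigenspaces for the $\zeta q^i$ with $i<j$. It is free of rank $j$ over $\ell_\fq\otimes E$ and stable under $\varphi$. It is stable under $N$ because $N\varphi=2\varphi N$. Its Frobenius slopes are $0,1,\dots,j-1$. For each embedding, its Hodge--Tate weights are $j$ distinct members of $\{0,\dots,n-1\}$. Weak admissibility of $M$ forces these weights to be $0,\dots,j-1$ for every embedding. So $M_j$ is weakly admissible and corresponds to a subrepresentation.

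The quotient $M_{i+1}/M_i$ corresponds to a crystalline character with all weights equal to $i$ and with Frobenius eigenvalue $\zeta q^i$. This character is $\psi\varepsilon^{-i}$, where $\psi$ is unramified and $\psi({\rm Frob}_\fq)=\zeta$.
\end{proof}

\para{2.5.} Let $L$ be a totally complex number field of degree $N$. We recall Weil's explicit formula ([O], \S2). Let $F$ be one of the even functions specified below, with $F(0)=1$, and put $\Phi(s)=\int_{\bR}F(x)e^{(s-1/2)x}dx$. Then
\begin{align*}
\log D_L={}&N(\gamma+\log8\pi)-N\int_0^\infty\frac{1-F(x)}{2\sinh(x/2)}\,dx-4\int_0^\infty F(x)\cosh(x/2)\,dx\\
&+\sum_\rho\Phi(\rho)+2\sum_{w}\sum_{j\geqslant1}\frac{\log q_w}{q_w^{j/2}}F(j\log q_w).
\end{align*}
Here $\gamma$ is Euler's constant, $\rho$ runs over the nontrivial zeros of $\zeta_L$, and $w$ runs over the finite places of $L$.

Now let $L/\ell$ be Galois and unramified outside $2$. For $v=\fp,\fq$, choose a place $w$ of $L$ over $v$. Let $e_v$ be its ramification index and $Q_v$ its norm. Let $\delta_v$ be the valuation of the different of $L_w/\ell_v$, normalized so that $2$ has valuation $1$. Then
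$$\frac{\log D_L}{N}=\lambda_d+\frac{\delta_\fp+\delta_\fq}2\log2,$$
where $\lambda_1=\frac12\log7<0.9730$ and $\lambda_2=\frac12\log15<1.3541$. For $b>0$ put $g(x)=e^{-x^2/b^2}$ and
\begin{equation}
c_v=\Big(\delta_v-\frac4{e_v}\sum_{j\geqslant1}\frac{g(j\log Q_v)}{1+Q_v^j}\Big)\log2\ \leqslant\ \delta_v\log2 .
\end{equation}

Take first $F(x)=g(x)/\cosh(x/2)$. The real part of $\Phi$ is positive on the two edges of the critical strip, where it is the Fourier transform of $g$. Hence it is positive in the strip. We drop the zeros and the places not over $2$, and use
$$\int_0^\infty\frac{\cosh(x/2)-1}{\sinh x}\,dx=\log2,\qquad \int_0^\infty\frac{x^2\,dx}{\sinh x}=\frac72\zeta(3),\qquad 1-g(x)\leqslant \frac{x^2}{b^2}.$$
This gives the unconditional bound
\begin{equation}
\lambda_d+\frac{c_\fp+c_\fq}2\ \geqslant\ B(N,b):=\gamma+\log4\pi-\frac{7\zeta(3)}{2b^2}-\frac{2\sqrt\pi\,b}N .
\end{equation}
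If $\zeta_L$ satisfies the Riemann hypothesis, we may take $F=g$ instead, and we obtain
\begin{equation}
\lambda_d+\frac{\delta_\fp+\delta_\fq}2\log2\ \geqslant\ \gamma+\log8\pi-\frac{14\zeta(3)}{b^2}-\frac{2\sqrt\pi\,b\,e^{b^2/16}}N .
\end{equation}
Both right hand sides increase with $N$.

\sect{3. Ramification at $2$}

\para{3.1.} We use ramification groups in the upper numbering, which is compatible with quotients ([Se], Chapter IV). The absolute Galois group of a field $M$ is written $\Gamma_M$. Let $J$ be a finite quotient of $\Gamma_k$, where $k$ is an unramified extension of $\bQ_2$. The normalized valuation of the different of the corresponding extension is
\begin{equation}
\delta(J)=\int_{-1}^\infty\Big(1-\frac1{\#J^u}\Big)du .
\end{equation}
The wild inertia subgroup of $J$ will be denoted by $P$.

Let $M$ be a finite extension of $\bQ_2$ or of its maximal unramified extension, with absolute ramification index $e$. We will use the classical description of its quadratic extensions:
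\vskip1mm
\ni$(*)$\ {\it The character of $M(\sqrt\theta)/M$ is trivial on $\Gamma_M^u$ for $u>2e$. If $\theta$ has even valuation, it is trivial on $\Gamma_M^u$ for $u>2e-1$. If $\theta$ has odd valuation, it is nontrivial on $\Gamma_M^{2e}$.}

\begin{lemm}
Suppose that $P$ is elementary abelian, of index $t$ in the inertia group. Then $J^u=1$ for $u>2$, and $\#J^u\leqslant2$ for $u>2-1/t$.
\end{lemm}

\begin{proof}
Let $M$ be the fixed field of $P$. It has $e=t$, and $J^u=P^{tu}$ for $u>0$. The characters of $P$ defined by elements of even valuation form a subgroup of index at most $2$ in the group of all its characters. Now apply $(*)$.
\end{proof}

\begin{lemm}
Let $k$ be unramified of degree at most $2$ over $\bQ_2$, and suppose that $J\subset\PGL_2(\oF)$. Then $\delta(J)\leqslant8/3$. If $J$ is a $2$-group, or if $\#P\leqslant4$, then $\delta(J)\leqslant9/4$.
\end{lemm}

\begin{proof}
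If $P=1$, then $\delta(J)<1$. Otherwise $P$ fixes a unique point of the projective line, and so $J$ fixes it too. Thus $J$ is a group of affine transformations, and $P$ consists of translations. Let $\chi:J\to\oF^\times$ be the linear part.

If $\chi=1$, then $J$ is elementary abelian. By class field theory its inertia group is a quotient of the units of $k$ modulo squares, so it has order at most $8$. Lemma 3 and (4) give $\delta(J)\leqslant2\cdot\frac78+\frac12=\frac94$.

If $\chi\ne1$, then $t$ is the order of $\chi$ on inertia, and this divides $3$. For $u>5/3$, the normal subgroup $J^u$ has order at most $2$ by Lemma 3, so it is central. No nontrivial translation is central, so $J^u=1$. Hence $\delta(J)\leqslant1+\frac53(1-1/\#P)$, which gives both bounds.
\end{proof}

\para{3.2.} In dimension $3$ the wild inertia group need not be abelian. Applying Lemma 3 to its two layers in turn is too crude for our purpose. Instead we express its central coordinate through representations defined over $\bF_2$.

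\begin{lemm}
Let $J$ be the projective image of a representation $\sigma:\Gamma_{\bQ_2}\to\GL_3(\oF)$. Then $J^u=1$ for $u>3$, and $\delta(J)\leqslant29/8$.
\end{lemm}

\begin{proof}
Wild inertia acts trivially on every irreducible constituent of $\sigma$. If there are at most two constituents, $P$ is therefore elementary abelian, and Lemma 3 gives $J^u=1$ for $u>2$ and $\delta(J)\leqslant3$. So let $\sigma$ be upper triangular, with diagonal characters $\chi_1,\chi_2,\chi_3$. They have odd order, and hence they are unramified.

Let $k$ be the maximal unramified extension of $\bQ_2$, and let $I=\Gamma_k$. On $I$ we have
$$\sigma=\begin{pmatrix}1&\alpha&\kappa\\0&1&\beta\\0&0&1\end{pmatrix},\qquad \kappa(gh)=\kappa(g)+\kappa(h)+\alpha(g)\beta(h),$$
where $\alpha$ and $\beta$ are homomorphisms to $\oF$. Let $\eta$ and $\xi$ be the elements of ${\rm Hom}(I,\bF_2)=k^\times/k^{\times2}$ given by $2$ and $-1$. Choose a basis of this space which contains $\xi$ and consists of $\eta$ and classes of units. By $(*)$, the ramification break of $\eta$ is $2$, and that of every other basis element is $1$. Write $\alpha=\sum\alpha_xx$ and $\beta=\sum\beta_yy$ in this basis. These are finite sums with coefficients in $\oF$.

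The Brauer group of $k$ is trivial, so $H^2(I,\bF_2)=0$. Hence for all basis elements $x,y$ there is a continuous function $\kappa_{x,y}:I\to\bF_2$ with
$$\kappa_{x,y}(gh)=\kappa_{x,y}(g)+\kappa_{x,y}(h)+x(g)y(h).$$
The function $\kappa-\sum\alpha_x\beta_y\kappa_{x,y}$ is a homomorphism. Every homomorphism $I\to\oF$ vanishes on $I^u$ for $u>2$. Thus
\begin{equation}
\alpha=\beta=0\quad\text{and}\quad\kappa=\sum\alpha_x\beta_y\kappa_{x,y}\qquad\text{on }I^u,\text{ for }u>2 .
\end{equation}

The function $\kappa_{x,y}$ is a quadratic character on the kernel of $x$, and also on the kernel of $y$. If $M/k$ is quadratic with break $s$, then $I^u=\Gamma_M^{2u-s}$ for $u>s$. By $(*)$, the quadratic characters of $\Gamma_M$ vanish on $I^u$ once $2u-s>4$. We obtain the first two of the following statements.

(a) Every $\kappa_{x,y}$ vanishes on $I^u$ for $u>3$.

(b) Unless $x=y=\eta$, the function $\kappa_{x,y}$ vanishes on $I^u$ for $u>5/2$.

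(c) On $I^u$, for $u>2$, we have $\kappa_{\xi,\eta}=\kappa_{\eta,\xi}$ and $\kappa_{\xi,\xi}=0$.

\ni The first part of (c) holds because $\kappa_{\xi,\eta}+\kappa_{\eta,\xi}+\xi\eta$ is a homomorphism. For the second, let $M=k(\sqrt{-1})$, and let $M(\sqrt\theta)$ be the field cut out by $\kappa_{\xi,\xi}|_{\Gamma_M}$. It is Galois over $k$, being the fixed field of the kernel of the unipotent representation with entries $\xi,\xi,\kappa_{\xi,\xi}$. So $N_{M/k}\theta$ is a square in $M$, and hence it is a square in $k$ up to sign. Therefore $\theta$ has even valuation. By $(*)$, $\kappa_{\xi,\xi}$ vanishes on $I^u$ once $2u-1>3$.

By (5) and (a), $J^u=1$ for $u>3$. If $\alpha_\eta\beta_\eta=0$, then (b) shows that $J^u=1$ for $u>5/2$, and $\delta(J)\leqslant7/2$.

Suppose that $\alpha_\eta\beta_\eta\ne0$. On $I^2$ we have $\alpha=\alpha_\eta\eta\ne0$. Conjugation by $\Gamma_{\bQ_2}$ fixes $\eta$ and multiplies $\alpha$ by $\chi_1/\chi_2$. So $\chi_1=\chi_2$, and likewise $\chi_2=\chi_3$. Then $\sigma\otimes\chi_1^{-1}$ is unipotent, so $\alpha$ and $\beta$ extend to homomorphisms of $\Gamma_{\bQ_2}$. They are therefore linear combinations of $\eta$ and $\xi$. Now (5), (b) and (c) show that $\#J^u\leqslant4$ for $u>2$, and $\#J^u\leqslant2$ for $u>5/2$. By (4),
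$$\delta(J)\leqslant3+\frac12\cdot\frac34+\frac12\cdot\frac12=\frac{29}8.\qedhere$$
\end{proof}

\sect{4. Determining the image modulo $2$}

\begin{theo}
Let $n=2$ and $\ell=\ell_1$ or $\ell_2$; or let $n=3$ and $\ell=\ell_1$, and in this case assume ERH. Let $H$ be the projective image of a representation $\overline r:\cG\to\GL_n(\oF)$. If the image of $\cG_\fq$ in $H$ is a $2$-group, then $H$ is a $2$-group.
\end{theo}

The proof occupies this section. Let $L/\ell$ be the extension with group $H$, so that $N=2d\cdot\#H$. For $v=\fp,\fq$, let $H_v\subset H$ be a decomposition group and $P_v$ its wild inertia subgroup. A quotient of $H$ of odd order is unramified at $\fq$. So by Lemma 1(a), {\it $H$ has no nontrivial abelian quotient of odd order.}

\para{4.1.} Let $n=2$. By Dickson's classification [D], a finite subgroup of $\PGL_2(\oF)$ fixes a point of the projective line, or is dihedral of order $2s$ with $s\geqslant3$ odd, or is isomorphic to $\SL_2(\bF_{2^k})$ with $k\geqslant2$. In the first case $H$ has a normal $2$-subgroup with cyclic quotient of odd order, and so $H$ is a $2$-group. We eliminate the other two cases by (2).

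Suppose that $H$ is dihedral, and take $b=3$. If $P_v=1$, then $c_v<\log2<0.694$. If $P_v\ne1$, then $H_v$ centralizes an involution, so $H_v=P_v$ has order $2$. Then $e_v=2$ and $Q_v=q$, and $\delta_v\leqslant3/2$ by Lemma 3. The term $j=1$ of (1) gives $c_v<0.602$ if $d=1$, and $c_v<0.816$ if $d=2$.

Suppose that $H\cong\SL_2(\bF_{2^k})$. Lemma 4 gives $\delta_\fp\leqslant8/3$ and $\delta_\fq\leqslant9/4$. So $(c_\fp+c_\fq)/2\leqslant\frac{59}{24}\log2<1.704$. If $k=2$, then $\#P_\fp\leqslant4$, and the bound improves to $\frac94\log2<1.560$.

Every row of the following table contradicts (2). This proves the theorem for $n=2$.
$$\begin{array}{clrrcc}
d&H&N\geqslant&b&\lambda_d+(c_\fp+c_\fq)/2<&B(N,b)>\\
1&\text{dihedral}&12&3&1.667&1.754\\
2&\text{dihedral}&24&3&2.171&2.197\\
1&\SL_2(\bF_{2^k}),\ k\geqslant2&120&6&2.677&2.814\\
2&\SL_2(\bF_4)&240&8&2.915&2.924\\
2&\SL_2(\bF_{2^k}),\ k\geqslant3&2016&17&3.059&3.063
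\end{array}$$

\para{4.2.} From now on $n=3$ and $\ell=\ell_1$. Suppose first that $\overline r$ is reducible. A two dimensional constituent would have a $2$-group as projective image, by 4.1, and so it could not be irreducible. Hence $\overline r$ is triangular. The ratios of its diagonal characters are characters of $H$ of odd order, so they are trivial. Thus $H$ is a $2$-group.

It remains to show that $\overline r$ cannot be irreducible. By Hartley's classification [H], a finite subgroup of $\PGL_3(\oF)$ which fixes no point and no line is one of the following.

(a) A group permuting transitively the vertices of a triangle.

(b) The Hessian group $\bF_3^2\rtimes\SL_2(\bF_3)$ of order $216$.

(c) One of its Frobenius subgroups $\bF_3^2\rtimes\bZ/4\bZ$ and $\bF_3^2\rtimes Q_8$, of orders $36$ and $72$; or $\SL_3(\bF_2)$, of order $168$; or $A_6$, of order $360$.

(d) A group containing ${\rm PSL}_3(2^k)$ or ${\rm PSU}_3(2^k)$, with $k\geqslant2$, as a subgroup of index $1$ or $3$.

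\ni A group of type (a) or (b) has $\bZ/3\bZ$ or $S_3\cong\GL_2(\bF_2)$ as a quotient. The first quotient was excluded at the beginning of this section, and the second is excluded by 4.1.

\para{4.3.} Let $H$ be of type (c), and take $b=6$. In each of these four groups, a Sylow $2$-subgroup is cyclic of order $4$ or nonabelian of order $8$, and the centralizer of every involution is a $2$-group. The sum in (1) exceeds $0.6645$ if $Q_v=2$ (use four terms), and it exceeds $0.2371$ if $Q_v=4$ (use two terms).

If $P_v$ is elementary abelian, then $\#P_v\leqslant4$, and $\delta_v\leqslant1+2(1-1/\#P_v)$ by Lemma 3. So $c_v<1.387$ if $\#P_v\leqslant2$, and $c_v<1.733$ if $\#P_v=4$.

Otherwise the Frattini subgroup $Z$ of $P_v$ has order $2$. Since $H_v$ centralizes $Z$, it is a $2$-group, and $P_v$ is the whole inertia group. By Lemma 5, $H_v^u=1$ for $u>3$. Lemma 3, applied to $H_v/Z$, gives $\#H_v^u\leqslant2$ for $u>2$ and $\#H_v^u\leqslant4$ for $u>1$. By (4) and (1), the possibilities are as follows.
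$$\begin{array}{ccccc}
\#H_v&e_v&Q_v&\delta_v\leqslant&c_v<\\
4&4&2&11/4&1.446\\
8&4&4&11/4&1.742\\
8&8&2&3&1.850
\end{array}$$

If $\#H=36$, the Sylow $2$-subgroups are cyclic of order $4$, so $c_v<1.446$ at both places. The left hand side of (2) is then less than $2.419$, whereas $B(72,6)>2.695$. For the other three groups the left hand side is less than $2.823$, whereas $N\geqslant144$ and $B(144,6)>2.843$. So type (c) does not occur.

\para{4.4.} Let $H$ be of type (d). Then $\#H\geqslant\#{\rm PSL}_3(4)=20160$, so $N\geqslant40320$. By Lemma 5, the left hand side of (3) is at most
$$\tfrac12\log7+\tfrac{29}8\log2<3.486 .$$
For $b=8$ the right hand side exceeds
$$3.8013-0.2630-0.0385>3.499 .$$
Thus $\zeta_L$ would violate the Riemann hypothesis. This completes the proof of Theorem 1.\qed

\sect{5. The main result}

\begin{theo}
There is no cuspidal representation of type {\rm (S)} of $\GL_2(\bA_\ell)$ for $\ell=\bQ(\sqrt{-7})$ or $\ell=\bQ(\sqrt{-3},\sqrt5)$. If ERH holds, there is none of $\GL_3(\bA_\ell)$ for $\ell=\bQ(\sqrt{-7})$.
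\end{theo}

\begin{proof}
Suppose that $\pi$ is of type (S), and let $r:\cG\to\GL_n(E)$ be as in 2.4. We may assume that $r$ takes values in $\GL_n({\mathfrak o})$, where $\mathfrak o$ is the ring of integers of $E$. Let $\overline r$ be its reduction. The reduction of $\varepsilon$ is trivial. So by Lemma 2 all diagonal characters of $\overline r|_{\cG_\fq}$ are equal, and the projective image of $\cG_\fq$ under $\overline r$ is a $2$-group. By Theorem 1, the projective image of $\overline r$ is a $2$-group.

The kernel of reduction on $\PGL_n({\mathfrak o})$ is a pro-$2$ group. Hence the projectivization of $r$ factors through $\cG(2)$.

Let $v$ be any finite place not over $2$. By Lemma 1(b), there is an element $h\in\cG_\fq$ with the same image in $\cG(2)$ as ${\rm Frob}_v$. Then $r({\rm Frob}_v)$ is a scalar multiple of $r(h)$, and $\varepsilon(h)=\varepsilon({\rm Frob}_v)=q_v^{-1}$. By Lemma 2, the eigenvalues of $r({\rm Frob}_v)$ have the form
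$$z,\ zq_v,\ \dots,\ zq_v^{n-1}.$$
So by 2.4(i), two Satake parameters of $\pi_v$ have ratio $q_v$. But $\pi$ is cuspidal and unitary, so the absolute values of its Satake parameters lie strictly between $q_v^{-1/2}$ and $q_v^{1/2}$ ([JS], Corollary 2.5). This is a contradiction.
\end{proof}

\sect{6. Infinitely many arithmetic fake $\SU(2)\times\SU(2)$ and $\SU(3)$}

\para{6.1.} For $m\geqslant2n$ put $Z_m=X/\Pi_m$. By 2.2 these closed manifolds form a tower of regular coverings. Let $R>0$. As $\Pi_0$ is cocompact, it has only finitely many conjugacy classes of elements which move some point of $X$ by at most $R$. The subgroups $\Pi_m$ are normal and have trivial intersection. So for large $m$, the group $\Pi_m$ meets none of these classes except that of the identity. Hence the injectivity radius of $Z_m$ tends to infinity, and so does its volume.

Take $\ell=\bQ(\sqrt{-3},\sqrt5)$ and $n=2$. Then $X$ is the product of two hyperbolic $3$-spaces. Proposition 1 and Theorem 2 give the following.

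\begin{theo}
Let $\cD$ be the quaternion algebra over $\bQ(\sqrt{-3},\sqrt5)$ ramified exactly at the two places over $2$. For every $m\geqslant4$, the manifold $Z_m$ is an irreducible arithmetic fake $\SU(2)\times\SU(2)$; its Betti numbers are $1,0,0,2,0,0,1$. The injectivity radius of $Z_m$ tends to infinity. In particular, there are infinitely many irreducible arithmetic fakes of a single compact symmetric space of rank $2$.
\end{theo}

\para{6.2.} Take $\ell=\bQ(\sqrt{-7})$ and $n=3$. Then $X=\SL_3(\bC)/\SU(3)$, and the same two results give the following.

\begin{theo}
Assume ERH. Let $\cD$ be a cubic division algebra over $\bQ(\sqrt{-7})$ ramified exactly at the two places over $2$. For every $m\geqslant6$, the manifold $Z_m$ is an arithmetic fake $\SU(3)$; its Betti numbers are $1,0,0,1,0,1,0,0,1$. The injectivity radius of $Z_m$ tends to infinity.
\end{theo}

\ni{\bf Remark.} Without ERH, the proof shows that the conclusion of Theorem 4 can fail only if $\bQ(\sqrt{-7})$ has a Galois extension, unramified outside $2$, whose group is of type (d) in 4.2. The zeta-function of such an extension would have a nontrivial zero off the critical line.

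The arguments of \S2 and \S5 also apply to a division algebra of degree $5$ over $\bQ(\sqrt{-7})$ ramified over $2$, such as is used for the fake ${\bf P}^4_{\bC}$ of [PY2]. What is missing in that case is Theorem 1 for $n=5$, which our discriminant bounds do not reach.

\vskip6mm
\centerline{\bf References}
\vskip3mm
{\parindent0pt\parskip1.5mm

[AHTW] A'Campo, L., Hevesi, B., Thorne, J.\,A., Whitmore, D., {\it Local-global compatibility of automorphic Galois representations over CM fields at $p$.} Preprint (2026), arXiv:2607.11763.

[Ba] Badulescu, A.\,I., {\it Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations.} Inv.\,Math. {\bf 172}(2008), 383--438.

[BeW] Belolipetsky, M., Weinberger, S., {\it Growth of $k$-dimensional systoles in congruence coverings.} arXiv:2302.03196.

[BP] Borel, A., Prasad, G., {\it Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups.} Publ.\,Math.\,IHES {\bf 69}(1989), 119--171.

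[BW] Borel, A., Wallach, N., {\it Continuous cohomology, discrete subgroups, and representations of reductive groups,} second edition. A.M.S., Providence (2000).

[BE] Boston, N., Ellenberg, J.\,S., {\it Pro-$p$ groups and towers of rational homology spheres.} Geom.\,Topol. {\bf 10}(2006), 331--334.

[CD] Calegari, F., Dunfield, N.\,M., {\it Automorphic forms and rational homology $3$-spheres.} Geom.\,Topol. {\bf 10}(2006), 295--329.

[D] Dickson, L.\,E., {\it Linear groups, with an exposition of the Galois field theory.} Teubner, Leipzig (1901).

[HLTT] Harris, M., Lan, K.-W., Taylor, R., Thorne, J., {\it On the rigid cohomology of certain Shimura varieties.} Res.\,Math.\,Sci. {\bf 3}(2016), no.\,37.

[H] Hartley, R.\,W., {\it Determination of the ternary collineation groups whose coefficients lie in the $GF(2^n)$.} Ann.\,of Math. {\bf 27}(1925), 140--158.

[JS] Jacquet, H., Shalika, J.\,A., {\it On Euler products and the classification of automorphic representations I.} Amer.\,J.\,Math. {\bf 103}(1981), 499--558.

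[MW] M{\oe}glin, C., Waldspurger, J.-L., {\it Le spectre r\'esiduel de $\GL(n)$.} Ann.\,Sci.\,\'Ec.\,Norm.\,Sup. {\bf 22}(1989), 605--674.

[Mo] Moon, H., {\it Finiteness results on certain mod $p$ Galois representations.} J.\,Number Theory {\bf 84}(2000), 156--165.

[O] Odlyzko, A.\,M., {\it Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results.} J.\,Th\'eor.\,Nombres Bordeaux {\bf 2}(1990), 119--141.

[PY1] Prasad, G., Yeung, S.-K., {\it Fake projective planes.} Inv.\,Math. {\bf 168}(2007), 321--370.

[PY2] Prasad, G., Yeung, S.-K., {\it Arithmetic fake projective spaces and arithmetic fake Grassmannians.} Amer.\,J.\,Math. {\bf 131}(2009), 379--407; arXiv:math/0602144.

[Sc] Scholze, P., {\it On torsion in the cohomology of locally symmetric varieties.} Ann.\,of Math. {\bf 182}(2015), 945--1066.

[\c{S}] \c{S}eng\"un, M.\,H., {\it The nonexistence of certain representations of the absolute Galois group of quadratic fields.} Proc.\,A.M.S. {\bf 137}(2009), 27--35.

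[Se] Serre, J-P., {\it Local fields.} Springer-Verlag, New York (1979).

[T] Tate, J., {\it The non-existence of certain Galois extensions of $\bQ$ unramified outside $2$.} Contemp.\,Math. {\bf 174}(1994), 153--156.

[V] Varma, I., {\it Local-global compatibility for regular algebraic cuspidal automorphic representations when $\ell\ne p$.} Forum Math.\,Sigma {\bf 12}(2024), e21.

[W] Wingberg, K., {\it Galois groups of local and global type.} J.\,Reine Angew.\,Math. {\bf 517}(1999), 223--239.

[1] {\it An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions.} Preprint (2026), arXiv:2612.21460.

[2] {\it Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications.} Preprint (2026), arXiv:2612.28560.
}
\end{document}
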